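\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\noin}{\noindent}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Local multiplicities and stable bases of units: \\
a short proof of a theorem of Barker and Gelvin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noin Barker and Gelvin proved that an almost-source algebra of a
$p$-block has a basis of units permuted on both sides by the defect
group exactly when the fusion system preserves the local points and
their multiplicities. We give a short proof. The main step, from local
points to arbitrary points, is made by applying a product of commuting
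operators to a difference of two bimodules and evaluating the result
in two ways. No theory of defect pointed groups is needed, nor is
Alperin's Fusion Theorem.

\smallskip
\noin {\it 2020 Mathematics Subject Classification:} 20C20.

\smallskip
\noin {\it Keywords:} almost-source algebra, local point, fusion
system, relative projectivity
\end{abstract}

\section{Introduction}
\label{1}

The Brauer map sees only the local points of a $p$-group. It is not
obvious that information about those points should control the
others, or that it should produce units. A theorem of Barker--Gelvin
\cite{BG22} says that, for an almost-source algebra, it does both. We
shall prove their theorem without classifying or counting the
non-local points.

Some notation is needed for the statement. Fix a complete local
Noetherian commutative ring $\cO$ whose residue field $\FF$ is
algebraically closed of characteristic $p > 0$. All algebras and
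modules are finitely generated as $\cO$-modules. Our reference for
block theory is Linckelmann \cite{Lin18}.

Let $D$ be a finite $p$-group and $A$ an interior $D$-algebra. An
$\cO$-basis of $A$ is {\bf stable} if it is permuted by the action
$(f, g) a = f a g^{-1}$ of $D {\times} D$, and {\bf unital} if it is
contained in $A^\times$. For $P \leq D$, a {\bf point} $\alpha$ of $P$
on $A$ is a conjugacy class of primitive idempotents of $A^P$. Its
{\bf multiplicity} $m_A(P_\alpha)$ counts the members of $\alpha$ in a
decomposition of $1$ into orthogonal primitive idempotents of $A^P$.
It is {\bf local} if it is not contained in the ideal
$$\ker(\br_P) = J(\cO) A^P + \sum_{R < P} \tr_R^P(A^R) \; .$$

Consider an isomorphism $\phi : Q \rightarrow P$ between subgroups of
$D$, and put
$$A^\phi = \{ a \in A : \phi(y) a = a y
  \mbox{ for all } y \in Q \} \; .$$
Let $\alpha$ and $\beta$ be points of $P$ and $Q$, respectively, and
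take $i \in \alpha$ and $j \in \beta$. Following Puig \cite{Pui86}, in
the terminology of \cite{BG22}, we say that $\phi$ is an
{\bf isofusion} $Q_\beta \rightarrow P_\alpha$ if some
$r \in A^\times$ satisfies
\begin{equation}
\label{iso}
\phi(y) \, i = r \, y j \, r^{-1} \quad \mbox{for all } y \in Q \; .
\end{equation}
A change in the choice of $i$ or $j$ can be absorbed into $r$. We say
that $\phi$ {\bf matches the points} if the relation ``$\phi$ is an
isofusion $Q_\beta \rightarrow P_\alpha$'' is a bijection between the
points of $Q$ and the points of $P$, with
$m_A(Q_\beta) = m_A(P_\alpha)$ for corresponding points. If the same
holds with only local points considered on each side, we say that
$\phi$ {\bf matches the local points}.

Our subject is the following result, \cite[Theorem 1.2]{BG22}.

\begin{thm}
\label{1.1}
{\rm (Barker--Gelvin.)}
Let $G$ be a finite group, $b$ a block of $\cO G$ with defect group
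$D$, and $A$ an almost-source $D$-algebra of $\cO G b$ with fusion
system $\cF$. The following are equivalent:

\noin {\bf (a)} Every $\cF$-isomorphism matches the local points on
$A$.

\noin {\bf (b)} Every $\cF$-isomorphism matches the points on $A$.

\noin {\bf (c)} $A$ has a unital stable basis.
\end{thm}

An algebra $A$ satisfying these conditions is called {\bf uniform}.
Barker and Gelvin conjectured that all source algebras are uniform.
Their preprint \cite{BG19} contains an earlier form of the theorem.
Cocone\c{t}--Todea extended some of the ingredients to hyperfocal
subalgebras in \cite{CT22}, and they applied the theorem to obtain
reductions of the conjecture in \cite{CT26}. We make no claim about
the conjecture here.

As in \cite{BG22}, each of the three conditions will be compared with
a fourth:

\smallskip
\noin {\bf (d)} {\it For every $\cF$-isomorphism $\phi$, there is a
unit of $A$ in $A^\phi$.}

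\smallskip
\noin The difficulty lies in passing from (a) to (b) or (d). In
\cite[Sections 3--5]{BG22}, Puig's generalization of Green's
Indecomposability Theorem is used to show that a point of a $p$-group
is determined by a defect pointed subgroup. The relative multiplicity
of that subgroup is computed, pointed subgroups and their normalizers
are transported along isofusions, and a system of equations between
multiplicities is solved by downward induction over the local pointed
groups.

We replace all of that with the following argument. A unit in $A^\phi$
amounts to an isomorphism of $(\cO Q, A)$-bimodules between $A$ and
its twist ${}_\phi A$. Let $x = [A] - [{}_\phi A]$ in the split
Grothendieck group. For each of the $n$ maximal subgroups $R$ of $Q$,
let $t_R$ be the operator $\cO[Q/R] \otimes -$. By induction on $|Q|$,
every $t_R$ kills $x$. By (a), the local terms of $x$ cancel, and each
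remaining term turns out to be killed by some $p - t_R$. Hence
$$p^n x = \prod_R (p - t_R) \, x = 0 \; ,$$
and so $x = 0$.

The ideas behind this argument have a long history. The use of
permutation modules to separate induced elements from elements with
vanishing restrictions goes back to Conlon \cite{Con68} and Dress
\cite{Dre73}. The description of fusions by bimodule isomorphisms can
be found in Linckelmann \cite[8.7.4]{Lin18}. Our contribution is to
combine them into a direct proof of Theorem \ref{1.1}.

We shall use the Krull--Schmidt Theorem, Nakayama's Lemma and two
basic facts about idempotents in an $\cO$-algebra $B$: associate
idempotents are conjugate, and $eBe$ is local when $e$ is primitive.
The only other input is Linckelmann's description of the stabilizers
of a stable basis, Theorem \ref{5.1}. That result is also quoted in
\cite{BG22}, and we need it only to compare (c) with (d).

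Section \ref{2} recalls how to perturb a stable basis into a unital
one. Section \ref{3} gives the isomorphism criterion for bimodules
sketched above, and Section \ref{4} applies it to an arbitrary
interior $D$-algebra. Blocks enter only in Section \ref{5}, where
Theorem \ref{1.1} is deduced.

\section{Perturbing a stable basis}
\label{2}

The lemma in this section, and the idea of its proof, are due to
Barker--Gelvin \cite[Theorem 2.4]{BG22}. We give the argument in full.

\begin{lem}
\label{2.1}
{\rm (Barker--Gelvin.)}
Let $A$ be an interior $D$-algebra with a stable basis $\Omega$. If
the stabilizer in $D {\times} D$ of each element of $\Omega$ fixes a
unit of $A$, then $A$ has a unital stable basis.
\end{lem}

\begin{proof}
Choosing such a unit for one element in each orbit, we obtain a
$D {\times} D$-equivariant map $\Omega \rightarrow A^\times$. Let
$\theta : A \rightarrow A$ be its linear extension. For
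$\lambda \in \cO$, the elements $\theta(w) + \lambda w$, with
$w \in \Omega$, are permuted by $D {\times} D$. Writing $L_a$ for left
multiplication by $a$ on $A$, they form a unital basis as soon as
$$\det(\theta + \lambda \, \id_A) \prod_{w \in \Omega}
  \det(L_{\theta(w)} + \lambda L_w) \not\in J(\cO) \; .$$
Modulo $J(\cO)$, each factor is a polynomial in the residue of
$\lambda$. The first is monic and the others have nonzero constant
term. As $\FF$ is infinite, a suitable $\lambda$ exists.
\end{proof}

\section{Relative projectivity at index $p$}
\label{3}

In this section, $Q$ is a finite $p$-group, $A$ is any $\cO$-algebra,
and {\it bimodule} means $(\cO Q, A)$-bimodule. Let $R$ be a maximal
subgroup of $Q$, so that $R$ is normal of index $p$. For a bimodule
$M$, we make $\cO[Q/R] \otimes_\cO M$ a bimodule by letting $Q$ act
diagonally and $A$ act on $M$. The map
$gR \otimes m \mapsto g \otimes g^{-1} m$ is an isomorphism
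\begin{equation}
\label{ind}
\cO[Q/R] \otimes_\cO M \cong \cO Q \otimes_{\cO R} M \; .
\end{equation}
We call $M$ {\bf $R$-projective} if
$\id_M = \sum_{gR \in Q/R} g \theta g^{-1}$ for some
$(\cO R, A)$-endomorphism $\theta$ of $M$.

For group algebras, the next lemma is a familiar consequence of
Green's Indecomposability Theorem and the Mackey formula. However, the
isomorphism can simply be written down.

\begin{lem}
\label{3.1}
If $R$ is a maximal subgroup of $Q$ and $M$ is an $R$-projective
bimodule, then $\cO[Q/R] \otimes_\cO M \cong M^{\oplus p}$.
\end{lem}

\begin{proof}
With $\theta$ as above, consider the $A$-linear endomorphism
$$F = \sum_{gR \in Q/R} g \otimes g \theta g^{-1}$$
of $\cO[Q/R] \otimes_\cO M$. Each term depends only on the coset $gR$.
For $y \in Q$, the substitution $g \mapsto yg$ gives
$(y \otimes y) F = F (1 \otimes y)$. Thus $F$ is a bimodule map from
the tensor product with $Q$ acting only on the second factor, which is
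$M^{\oplus p}$, to the tensor product with $Q$ acting diagonally.
Moreover,
$$F - \id = \sum_{gR \in Q/R} (g - 1) \otimes g \theta g^{-1} \; .$$
The augmentation ideal of $\FF[Q/R] \cong \FF[X]/(X - 1)^p$ is
nilpotent, so $F - \id$ is nilpotent modulo $J(\cO)$. By Nakayama's
Lemma, $F$ is surjective. A surjective endomorphism of a Noetherian
module is bijective.
\end{proof}

Let $K$ be the abelian group generated by the isomorphism classes
$[M]$ of bimodules, subject to $[M \oplus N] = [M] + [N]$. By the
Krull--Schmidt Theorem, $K$ is free, and $[M] = [N]$ if and only if
$M \cong N$. Let $K'$ be the subgroup generated by the classes of
those bimodules which are $R$-projective for at least one maximal
subgroup $R$ of $Q$.

\begin{pro}
\label{3.2}
Let $M$ and $N$ be bimodules which are isomorphic as
$(\cO R, A)$-bimodules for every maximal subgroup $R$ of $Q$. If
$[M] - [N] \in K'$, then $M \cong N$.
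\end{pro}

\begin{proof}
For each of the $n$ maximal subgroups $R$, tensoring with $\cO[Q/R]$
defines an endomorphism $t_R$ of $K$. These endomorphisms commute,
since the tensor product of $\cO Q$-modules is commutative. By Lemma
\ref{3.1}, each generator of $K'$ is killed by one of the factors of
$\omega = \prod_R (p - t_R)$. So $\omega$ kills $x = [M] - [N]$. On
the other hand, (\ref{ind}) gives $t_R x = 0$ for every $R$, whence
$\omega x = p^n x$. Since $K$ is free, $x = 0$.
\end{proof}

\section{Isofusions and units}
\label{4}

Now let $A$ be any interior $D$-algebra and $\phi : Q \rightarrow P$
an isomorphism between subgroups of $D$. For an $(\cO P, A)$-bimodule
$N$, let ${}_\phi N$ be the $(\cO Q, A)$-bimodule on which $y \in Q$
acts as $\phi(y)$. We begin with a standard dictionary.

\begin{lem}
\label{4.1}
With the notation above:

\noin {\bf (1)} $A \cong {}_\phi A$ as $(\cO Q, A)$-bimodules if and
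only if $A^\phi$ contains a unit of $A$.

\noin {\bf (2)} Idempotents $i$ and $i'$ of $A^P$ are conjugate in
$A^P$ if and only if $iA \cong i'A$ as $(\cO P, A)$-bimodules.

\noin {\bf (3)} If $\phi$ is an isofusion
$Q_\beta \rightarrow P_\alpha$, then $jA \cong {}_\phi(iA)$ for
$i \in \alpha$ and $j \in \beta$. In particular, $\alpha$ is
determined by $\phi$ and $\beta$.
\end{lem}

\begin{proof}
For idempotents $e$ and $f$ of $A$, the right $A$-module maps
$eA \rightarrow fA$ are the left multiplications by elements of $fAe$.
Hence the bimodule maps $A \rightarrow {}_\phi A$ are given by the
elements of $A^\phi$, which proves (1). Likewise, the bimodule maps
$iA \rightarrow i'A$ are given by the elements of $i' A^P i$. So
$iA \cong i'A$ precisely when $i$ and $i'$ are associate in $A^P$,
which proves (2).

For (3), take $r$ as in (\ref{iso}). The case $y = 1$ gives $rj = ir$,
so left multiplication by $r$ maps $jA$ bijectively onto $iA$. It is a
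bimodule map to ${}_\phi(iA)$ because
$r(yja) = \phi(y) i r a = \phi(y) r(ja)$ for $y \in Q$ and $a \in A$.
The last assertion now follows from (2).
\end{proof}

The next result is \cite[Theorem 5.2]{BG22}. It is here that our proof
differs most from the original.

\begin{thm}
\label{4.2}
{\rm (Barker--Gelvin.)}
The following are equivalent:

\noin {\bf (i)} For every $T \leq Q$, the restriction
$T \rightarrow \phi(T)$ of $\phi$ matches the local points.

\noin {\bf (ii)} $\phi$ matches the points.

\noin {\bf (iii)} $A^\phi$ contains a unit of $A$.
\end{thm}

\begin{proof}
Suppose $u \in A^\phi$ is a unit. Conjugation by $u$ carries $A^Q$
onto $A^P$ and carries $\tr_R^Q(A^R)$ onto
$\tr_{\phi(R)}^P(A^{\phi(R)})$ for each $R \leq Q$. So
$\beta \mapsto u \beta u^{-1}$ is a bijection from the points of $Q$
to the points of $P$, preserving multiplicities and restricting to a
bijection between the local points. Taking $r = u$ in (\ref{iso})
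shows that $\phi$ is an isofusion $Q_\beta \rightarrow P_\alpha$ for
$\alpha = u \beta u^{-1}$, and Lemma \ref{4.1}(3) excludes any other
$\alpha$. Thus $\phi$ matches both the points and the local points.
The same $u$ serves for every restriction of $\phi$. Therefore (iii)
implies (i) and (ii).

For the converses, choose $j_\beta \in \beta$ and
$i_\alpha \in \alpha$ for all the points $\beta$ of $Q$ and $\alpha$
of $P$. Decomposing $1$ into primitive idempotents in $A^Q$ and in
$A^P$, we obtain, in the group $K$,
\begin{equation}
\label{diff}
[A] - [{}_\phi A] = \sum_\beta m_A(Q_\beta) \, [j_\beta A]
  - \sum_\alpha m_A(P_\alpha) \, [{}_\phi(i_\alpha A)] \; .
\end{equation}
If (ii) holds, then all the terms on the right cancel by Lemma
\ref{4.1}(3), and Lemma \ref{4.1}(1) yields (iii).

Finally, we deduce (iii) from (i) by induction on $|Q|$, the case
$Q = 1$ being trivial. Condition (i) is inherited by the restrictions
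of $\phi$. So, by induction and Lemma \ref{4.1}(1), $A$ and
${}_\phi A$ are isomorphic as $(\cO R, A)$-bimodules for every maximal
subgroup $R$ of $Q$. By (i) and Lemma \ref{4.1}(3), the terms of
(\ref{diff}) indexed by local points cancel. In view of Proposition
\ref{3.2}, it suffices to show that the other terms lie in $K'$.

Let $j = j_\beta$ with $\beta$ non-local. Then $j \in \ker(\br_Q)$.
Multiplying by $j$ on both sides and using the transitivity of
relative traces, we get
$$j \in J(\cO) \, j A^Q j + \sum_R \tr_R^Q(j A^R j) \; ,$$
with $R$ running over the maximal subgroups of $Q$. The summands are
ideals of the local ring $j A^Q j$, so one of them contains $j$. (This
is Rosenberg's Lemma.) The first is a proper ideal. Hence
$j = \tr_R^Q(a)$ for some maximal $R$ and some $a \in j A^R j$. Taking
$\theta$ to be left multiplication by $a$, we see that $jA$ is
$R$-projective. In the same way, if $\alpha$ is non-local, then
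$i_\alpha A$ is $S$-projective for some maximal subgroup $S$ of $P$,
and so ${}_\phi(i_\alpha A)$ is $\phi^{-1}(S)$-projective. Thus
$A \cong {}_\phi A$, and (iii) follows.
\end{proof}

\section{Uniform almost-source algebras}
\label{5}

We return to the hypotheses of Theorem \ref{1.1}. Thus
$A = \ell \cO G \ell$, where $\ell$ is an idempotent of $(\cO G b)^D$
such that $\br_D(\ell) \neq 0$ and, for each $P \leq D$, the element
$\br_P(\ell)$ lies in a single block algebra $\FF C_G(P) b_P$. The
fusion system $\cF$ is that of the Brauer pair $(D, b_D)$. Being a
direct summand of the permutation module $\cO G$ for the $p$-group
$D {\times} D$, the algebra $A$ has a stable basis.

A subgroup $R \leq D$ is {\bf fully $\cF$-centralized} if $|C_D(R)|$
is maximal among the subgroups $\cF$-isomorphic to $R$. Every
$\cF$-isomorphism class therefore contains such a subgroup. We quote
\cite[Theorem 8.7.1]{Lin18} in the language of stable bases. It is
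stated there in terms of indecomposable bimodule summands, which, up
to isomorphism, are the spans of the orbits on a stable basis.

\begin{thm}
\label{5.1}
{\rm (Linckelmann.)}
Let $\Omega$ be any stable basis of the almost-source algebra $A$.

\noin {\bf (1)} The stabilizer in $D {\times} D$ of each element of
$\Omega$ has the form $\{ (\phi(y), y) : y \in Q \}$ for some
$\cF$-isomorphism $\phi : Q \rightarrow P$.

\noin {\bf (2)} If $\psi$ is an $\cF$-isomorphism whose domain is
fully $\cF$-centralized, then $\Omega \cap A^\psi \neq \emptyset$.
\end{thm}

We can now prove Theorem \ref{1.1}. Any restriction of an
$\cF$-isomorphism is an $\cF$-isomorphism onto its image. So Theorem
\ref{4.2} shows that (a) and (b) are each equivalent to condition (d)
of Section \ref{1}.

Suppose (d) holds. By Theorem \ref{5.1}(1), the stabilizer of each
element of a stable basis fixes a unit. Lemma \ref{2.1} gives (c).

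Conversely, let $\Omega$ be a unital stable basis and
$\phi : Q \rightarrow P$ an $\cF$-isomorphism. Choose an
$\cF$-isomorphism $\psi : R \rightarrow Q$ with $R$ fully
$\cF$-centralized. Theorem \ref{5.1}(2) supplies
$v \in \Omega \cap A^\psi$ and $w \in \Omega \cap A^{\phi \psi}$. Both
are units and, for all $z \in R$,
$$\phi(\psi(z)) \, w v^{-1} = w z v^{-1} = w v^{-1} \psi(z) \; .$$
So $w v^{-1}$ is a unit in $A^\phi$. Hence (c) implies (d), and
Theorem \ref{1.1} follows.

\end{document}
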